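\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\hn}{{\widehat\nabla}}
\newcommand{\lap}{\bigtriangleup}
\begin{document}
\title{\bf The Lapse Operator and a Sharp Lower Bound on the Age of the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. In the Arnowitt--Deser--Misner (ADM) equations, the expansion of the slices is driven by an operator of Laplace type acting on the lapse. The bottom of its spectrum is shown to give a sharp inequality between expansion and proper time, with no symmetry, smallness or gauge condition. If the dominant energy condition holds and the slices are closed and admit no metric of positive scalar curvature, any two disjoint expanding slices are joined by a timelike geodesic at least as long as the increase of the inverse expansion between its endpoints. Sharp versions are obtained for every cosmological constant and for open universes of bounded geometry, where no discrete spectral resolution is available. In the closed four-dimensional vacuum case, equality singles out the Kasner metrics. A converse to Hawking's bound follows: after a crushing big bang, a slice with Hubble parameter at most $H$ has age at least $1/(3H)$.
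\vspace{1cm}

A Hamiltonian description of gravity begins by cutting the space-time $(M,g)$, here smooth and of dimension $n+1\geq 3$, into spacelike copies of a connected manifold $\Sigma$. With zero shift, the metric and the first ADM equation are [1]
\begin{equation}
g=-N^{2}dt\otimes dt+h_{ij}dx^{i}\otimes dx^{j},\qquad
{\partial h_{ij}\over\partial t}=-2NK_{ij}. \tag{1}
\end{equation}
On any spacelike hypersurface, let $\nu$ be the future unit normal, $\theta\equiv-{\rm tr}K$ the expansion, and $\hn$, $\lap$, $R$ the connection, Laplacian and scalar curvature of the induced metric $h$. The symbols $\nabla$ and $\Ric$ refer to $g$. The second ADM equation yields
\begin{equation}
{\partial\theta\over\partial t}=-{\cal P}N, \tag{2}
\end{equation}
\begin{equation}
{\cal P}\equiv-\lap+K_{ij}K^{ij}+\Ric(\nu,\nu)
=-\lap+R+\theta^{2}-h^{ij}\Ric_{ij}, \tag{3}
\end{equation}
the two forms of $\cal P$ being related by the Gauss equation. More generally, $-{\cal P}\varphi$ is the first variation of $\theta$ under any displacement $\varphi\nu$.

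Esposito and Stornaiolo [2] expanded $N$ in eigenfunctions of $\cal P$ on closed slices, and so turned Eq. (2) into an integral equation for ${\rm tr}K$. They pointed out that these eigenfunctions are known only once the whole evolution has been solved, and they left the non-compact case open. One consequence of Eq. (2) that needs no such knowledge is classical. If $\Ric(\nu,\nu)\geq0$, then $1/\theta$ grows at least at the rate $1/n$ along normal geodesics, which leads to Hawking's upper bound on the age of the universe [3]. Our aim is a bound in the opposite direction, for closed and open slices alike. It rests on three assumptions.

The first is that, for some constant $\kappa$ and every spacelike hyperplane,
\begin{equation}
h^{ij}\Ric_{ij}\geq\kappa. \tag{4}
\end{equation}
If the Einstein equations $G+\Lambda g={\cal T}$ hold, with energy density $\rho={\cal T}(\nu,\nu)$, then
\begin{equation}
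h^{ij}\Ric_{ij}={n\rho-h^{ij}{\cal T}_{ij}\over n-1}+{2n\Lambda\over n-1}. \tag{5}
\end{equation}
The dominant energy condition therefore implies (4) with $\kappa=2n\Lambda/(n-1)$, which is $3\Lambda$ in four dimensions.

The second is that we work in a {\it slab}, bounded by hypersurfaces $S_{-}$ and $S_{+}$, of one of two types. In a {\it closed} slab, $M$ is globally hyperbolic, $\Sigma$ is compact without boundary, and $S_{\pm}$ are smooth spacelike Cauchy hypersurfaces with $S_{+}\subset I^{+}(S_{-})$. The form (1) then holds globally [4], and we normalize $t$ so that $0\leq t\leq1$ on the slab. An {\it open} slab is $[0,1]\times\Sigma$ with a metric (1), where $\Sigma$ is non-compact, $S_{-}=\{t=0\}$ and $S_{+}=\{t=1\}$. In this case we require that the initial metric $h_{0}$ be complete with bounded curvature. We also require that $N^{\pm1}$, $h_{t}^{\pm1}$ and the first two covariant derivatives of $N$ and $h_{t}$ be bounded with respect to $dt^{2}+h_{0}$.

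The third is that every metric $h$ on $\Sigma$ which is uniformly equivalent to $h_{0}$ satisfies
\begin{equation}
\lambda(h)\equiv\inf_{0\neq\varphi\in C_{c}^{\infty}(\Sigma)}
{\int(|\hn\varphi|^{2}+R\varphi^{2})\over\int\varphi^{2}}\leq0. \tag{6}
\end{equation}
For closed $\Sigma$, this says exactly that $\Sigma$ has no metric with $R>0$. Indeed, $R>0$ gives $\lambda>0$. Conversely, if $\lambda>0$ and $n\geq3$, the conformal Laplacian $-c_{n}\lap+R$ is positive, because $c_{n}=4(n-1)/(n-2)>1$, and $h$ is conformal to a metric with $R>0$. For $n=2$ one takes $\varphi=1$ and uses the Gauss--Bonnet theorem. Tori, closed hyperbolic manifolds and closed aspherical three-manifolds thus satisfy (6) [5].

We shall also need the borderline case, in which $\Sigma$ is closed, (6) holds and $\lambda(h)=0$. The lowest eigenvalue of the conformal Laplacian is then zero, and its eigenfunction is constant since $c_{n}>1$. For $n=2$, the constants attain the infimum in (6). In both cases $R=0$. By a theorem of Bourguignon, a scalar-flat metric on such a manifold is Ricci-flat [6].

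For open $\Sigma$, condition (6) holds if $\Sigma$ is spin and {\it hyperspherical}. This means that for every $\varepsilon>0$ there is an $\varepsilon$-Lipschitz map of non-zero degree to the unit $n$-sphere which is constant outside a compact set. Every metric uniformly equivalent to that of Euclidean or hyperbolic space has this property. Gromov and Lawson [5] proved that a complete hyperspherical spin manifold cannot have uniformly positive scalar curvature. Now, if $\lambda(h)>0$, the equation $(-\lap+R)u=\lambda u$ has a positive solution [7]. The complete metric $h+u\,dz^{2}$ on $\Sigma\times{\bf R}$ has scalar curvature $\lambda+|\hn u|^{2}/(2u^{2})$. It is also hyperspherical, as one sees by taking the smash product with a slowly varying map from $\bf R$ to the circle. This contradiction gives (6).

The expansion will be compared with a solution of
\begin{equation}
y'=\kappa-y^{2},\qquad y'<0, \tag{7}
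\end{equation}
on its maximal interval $I$. Up to translations and the reflection $y(s)\mapsto-y(-s)$, these solutions are
\begin{equation}
y={1\over s}\ \ (\kappa=0),\qquad y=a\coth as\ \ (\kappa=a^{2}),\qquad
y=a\cot as\ \ (\kappa=-a^{2}), \tag{8}
\end{equation}
with $I=(0,\infty)$ in the first two cases and $I=(0,\pi/a)$ in the third. Let $s$ be a smooth function on a slice $S$, with bounded gradient and with values in a compact subset of $I$. We call $(S,s)$ a {\it past barrier} if $\theta\geq y(s)$, and a {\it future barrier} if $\theta\leq y(s)$. With $d$ the Lorentzian distance, the result to be proved is as follows.

\vskip 0.3cm
\noindent
{\it Let a closed or open slab satisfy (4) and (6). If $(S_{-},s_{-})$ is a past barrier and $(S_{+},s_{+})$ is a future barrier, then}
\begin{equation}
W\equiv\sup\Bigl\{s_{-}(p)+d(p,q)-s_{+}(q):\ p\in S_{-},\ q\in S_{+}\cap J^{+}(p)\Bigr\}\geq0. \tag{9}
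\end{equation}
{\it In a closed slab, the supremum is attained along a timelike geodesic, and $W=0$ if and only if $s_{\pm}$ are constant and the slab is $[s_{-},s_{+}]\times\Sigma$ with metric $-ds^{2}+h_{s}$, whose slices are Ricci-flat and have $\theta=y(s)$ and $h^{ij}\Ric_{ij}=\kappa$.}
\vskip 0.3cm

For $\kappa=0$ and closed expanding slices one may take $s_{\pm}=1/\theta$, and (9) becomes the statement $d(p,q)\geq1/\theta(q)-1/\theta(p)$ of the abstract.

The origin of (9) is easily seen in vacuum. On a closed slice of constant $\theta\neq0$, Eqs. (3) and (6) place the lowest eigenvalue of $\cal P$ between $\theta^{2}/n$ and $\theta^{2}$. The solution of ${\cal P}N=1$ is then at least $1/\theta^{2}$ somewhere. However, the points where this happens at different times need not lie on a causal curve, so the bound cannot be integrated. We shall instead apply (6) to a single hypersurface, whose expansion is prescribed as a function of Lorentzian distance. This is modelled on Gromov's use of hypersurfaces of prescribed mean curvature, the $\mu$-bubbles, to bound the width of Riemannian bands [8]. The construction takes three steps.

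\vskip 0.3cm
\noindent
(i) The slope of a hypersurface with prescribed expansion. We derive the form of Bartnik's gradient estimate [9] that will be needed. Put $U=N^{-1}\partial_{t}$, and measure space-time tensors with the Riemannian metric $N^{2}dt^{2}+h_{t}$. In either type of slab, $\Ric$, $\nabla U$, $\nabla^{2}U$ and the Hessian of $t$ are bounded. In the open case, $(\Sigma,h_{0})$ carries a smooth proper function $r\geq0$ with bounded gradient and Hessian [10]. In the closed case we put $r=0$.

Let $F$ be a smooth function on the slab with $F$ and $dF$ bounded. Let $S$ be a spacelike graph over $\{r\leq2j\}$, lying in the slab, on which $\theta=F$. The positive constants $c,C$ below do not depend on $S$ or $j$. Define the slope $v=-g(\nu,U)\geq1$, so that $U=U^{\top}+v\nu$ and $h(U^{\top},U^{\top})=v^{2}-1$. In an orthonormal frame $e_{i}$ of $S$, the Weingarten and Codazzi equations give
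\begin{equation}
\hn_{i}v=K(e_{i},U^{\top})-g(\nu,\nabla_{i}U), \tag{10}
\end{equation}
\begin{align}
\lap v={}&v|K|^{2}-dF(U^{\top})-\Ric(\nu,U^{\top})+2K^{il}g(\nabla_{i}U,e_{l})\nonumber\\
&-h^{il}g(\nu,\nabla^{2}_{il}U)-F\,g(\nu,\nabla_{\nu}U). \tag{11}
\end{align}
The vectors $\nu$ and $e_{i}$ have norm at most $\sqrt2\,v$, so the last five terms of (11) are bounded by $C(v^{3}+|K|v^{2})$. Let $k$ be the largest absolute value of an eigenvalue of $K$. Equation (10) gives $|\hn\log v|\leq k+Cv$, and the Cauchy--Schwarz inequality gives $|K|^{2}\geq(1+1/n)k^{2}-F^{2}$. Absorbing the cross terms by Young's inequality, we obtain
\begin{equation}
\lap\log v\geq{1\over2n}|\hn\log v|^{2}-Cv^{2}. \tag{12}
\end{equation}

Now set $\tau=1+t-r/j\leq2$. On $S$ one has $|\lap\tau|\leq Cv^{2}$, $|\hn t|=\sqrt{v^{2}-1}/N$ and $|\hn r|\leq Cv$. For large $j$, therefore, $|\hn\tau|\geq cv$ wherever $v\geq2$. For $m>2n$, consider the maximum of $\tau^{m}v$ on the compact set $S\cap\{\tau\geq0\}$. It is attained at an interior point, where $\hn\log v=-m\hn\tau/\tau$. If $v\geq2$ at this point, (12) yields
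\begin{equation}
0\geq{\tau^{2}\over v^{2}}\lap\log(\tau^{m}v)
\geq\Bigl({m^{2}\over2n}-m\Bigr)c^{2}-C(1+m). \tag{13}
\end{equation}
This is false once $m$ is fixed large enough. Hence $\tau^{m}v\leq2^{m+1}$, and so
\begin{equation}
v\leq2^{2m+1}\quad\hbox{over }\{r\leq j/2\}. \tag{14}
\end{equation}
Under this bound, $\theta=F$ is a uniformly elliptic quasi-linear equation for the height function. The H\"older estimate for the gradient and the Schauder estimates [11] then bound all its derivatives locally.

\vskip 0.3cm
\noindent
(ii) A stable hypersurface. Suppose in addition that $F<\theta$ on $S_{-}$ and $F>\theta$ on $S_{+}$. For a closed slab, Gerhardt's theorem [12] states that under these inequalities the slab contains a spacelike graph over $\Sigma$ with $\theta=F$. It requires no curvature condition, and no monotonicity of $F$. Such a graph cannot touch $S_{\pm}$, because a hypersurface which touches another from the future has at least the same expansion at the point of contact.

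By (i), the set of these graphs is compact in $C^{\infty}$. Choose one, $S$, which minimizes the volume between $S_{-}$ and itself. Suppose that ${\cal P}+\nu(F)$ on $S$ had lowest eigenvalue $\mu<0$, with eigenfunction $\varphi>0$. The displacement $-\varepsilon\varphi\nu$ would give a hypersurface in the past of $S$ on which $\theta-F=\varepsilon\mu\varphi+O(\varepsilon^{2})<0$. Gerhardt's theorem would then produce a solution enclosing a smaller volume. Therefore
\begin{equation}
\theta=F,\qquad{\cal P}+\nu(F)\geq0\quad\hbox{on }S, \tag{15}
\end{equation}
in the sense of quadratic forms. Stable solutions can also be obtained from curvature flows [13].

An open slab can be reduced to closed ones. For each large $j$, take a connected compact smooth domain $\Omega\subset\Sigma$ with $\{r\leq2j\}$ in its interior, and let $\widetilde h$ be a metric on the double of $\Omega$. Choose cut-off functions $0\leq\chi_{1},\chi_{2}\leq1$ supported in the interior of $\Omega$, with $\chi_{1}=1$ near $\{r\leq2j\}$ and $\chi_{2}=1$ near the support of $\chi_{1}$. On the product of $[0,1]$ with the double, consider
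\[
\chi_{2}g+(1-\chi_{2})(-dt^{2}+\widetilde h),\qquad
\chi_{1}F+(1-\chi_{1})B(2t-1).
\]
The metric has the form (1), and it defines a closed slab after a slight extension in $t$. For a large constant $B$, the function obeys the required inequalities at $t=0$ and $t=1$. No energy condition has been used so far, so this slab contains a graph $S_{j}$ satisfying (15).

Over $\{r\leq2j\}$ nothing has been altered, and (14) applies to $S_{j}$ uniformly in $j$. A subsequence thus converges smoothly on compact sets to a graph $S$ over $\Sigma$. The limit has bounded slope and satisfies (15) for compactly supported test functions. Its induced metric lies between $v^{-2}h_{t}$ and $h_{t}$, so it is uniformly equivalent to $h_{0}$.

\vskip 0.3cm
\noindent
(iii) A time function which runs faster than every clock. For $x$ in the slab define
\begin{equation}
w(x)=\max\bigl\{s_{-}(p)+d(p,x):\ p\in S_{-}\cap J^{-}(x)\bigr\}. \tag{16}
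\end{equation}
The set of admissible $p$ is compact, $d$ is continuous, and $d(p,x)$ is realized by a causal geodesic [3]. Hence $w$ is bounded and upper semicontinuous, $w=s_{-}$ on $S_{-}$, and
\begin{equation}
w(x)\geq w(z)+d(z,x)\quad\hbox{for }z\in J^{-}(x). \tag{17}
\end{equation}
Near $S_{-}$, the method of characteristics gives a smooth solution of $g(\nabla\bar w,\nabla\bar w)=-1$ which equals $s_{-}$ on $S_{-}$ and increases to the future. It has $\nu(\bar w)=(1+|\hn s_{-}|^{2})^{1/2}$ on $S_{-}$. Along a future causal curve, $\bar w$ increases by at least the length, with equality only on the integral curves of $-\nabla\bar w$. Thus $w=\bar w$ near $S_{-}$, and every geodesic $\gamma$ realizing (16) starts as one of these curves.

In particular, $\gamma$ is timelike, and with unit speed its slope $v=-g(\dot\gamma,U)$ is initially bounded. Along $\gamma$ one has $|\dot v|\leq Cv^{2}$ and $\dot t=v/N$. So $|d\log v/dt|\leq C$, and the slope stays uniformly bounded.

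Take $z$ on $\gamma$ shortly before its endpoint $x$. By (17), the function $w(z)+d(z,\cdot)$, which is smooth near $x$, touches $w$ from below at $x$. Its gradient there is $-\dot\gamma$, of norm at most $C$. An upper semicontinuous function with such a support function at every point cannot decrease faster than at the rate $C$ along any curve. Hence $w$ is Lipschitz. Wherever it is differentiable, $dw$ belongs to the compact convex set
\[
{\cal C}=\bigl\{\xi:\ |\xi|\leq C,\ \ \xi(\nu)\geq1\hbox{ for every future unit timelike }\nu\bigr\}.
\]
For a closed slab this already shows that $W=\max_{S_{+}}(w-s_{+})$ is attained along a timelike geodesic.

We now smooth $w$ in the manner of Greene and Wu [14]. Convolve in charts, with one-sided kernels at the boundary, and patch with a locally finite partition of unity. Given $\eta>0$, a small enough radius in each chart gives a smooth $f_{0}$ with $|f_{0}-w|\leq\eta$ and, by convexity, with $df_{0}$ within distance $\eta$ of $\cal C$. For small $\eta$, such a covector is timelike, with Lorentzian length at least $1-C'\eta$. Put $f_{1}=(1+(C'+2)\eta)f_{0}$. For any $\varepsilon>0$ we can then choose $\eta>0$ so that
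\begin{equation}
|f_{1}-w|<\varepsilon,\qquad|df_{1}|\leq C,\qquad\nu(f_{1})\geq1+\eta \tag{18}
\end{equation}
for every future unit timelike $\nu$.
\vskip 0.3cm

These three steps prove (9). Suppose that $W=-4\varepsilon<0$, and put $f=f_{1}+2\varepsilon$. Then $f>s_{-}$ on $S_{-}$ and $f<s_{+}$ on $S_{+}$. Since $f$ increases with $t$, its values lie between $\inf s_{-}$ and $\sup s_{+}$, and hence in a compact subset of $I$. The function $F=y(f)$ and its differential are bounded. Because $y$ is decreasing, $F<\theta$ on $S_{-}$ and $F>\theta$ on $S_{+}$.

Let $S$ be the hypersurface given by (ii). On it, $\theta^{2}-\kappa=-y'(f)$ by (7), and $\nu(F)\leq(1+\eta)y'(f)$ by (18). Equations (3), (4) and (15) now give
\begin{equation}
0\leq{\cal P}+\nu(F)\leq-\lap+R-y'(f)+(1+\eta)y'(f)=-\lap+R-\eta|y'(f)|. \tag{19}
\end{equation}
The induced metric of $S$ therefore has $\lambda\geq\eta\inf|y'(f)|>0$, against (6). This establishes (9).

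It remains to study equality in a closed slab. If the slab has the form stated after (9), then clearly $W=0$. For the converse we use a foliation argument of the kind found in Ref. [15]. Assume that $W=0$. Let $(S,s)$ be any past barrier in the slab, disjoint from $S_{+}$, which has $W\leq0$ relative to $(S_{+},s_{+})$. Let $\bar w$ be the smooth function of step (iii), built this time from $(S,s)$, and let $S'$ be a nearby spacelike Cauchy hypersurface in the future of $S$. Then {\it $\theta-y(\bar w)$ can be neither everywhere positive nor everywhere negative on $S'$}. In the first case, $(S',\bar w-\delta)$ would be a past barrier for small $\delta>0$, with $W\leq-\delta$. In the second, $(S',\bar w+\delta)$ would be a future barrier, with $W=-\delta$ relative to $(S,s)$. Both contradict (9).

If $S'$ is obtained by the displacement $\varepsilon\varphi\nu$, with $\varphi>0$, then
\begin{equation}
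\bigl(\theta-y(\bar w)\bigr)_{S'}=\bigl(\theta-y(s)\bigr)_{S}-\varepsilon{\cal J}\varphi+O(\varepsilon^{2}),\qquad
{\cal J}\equiv{\cal P}+y'(s)\sqrt{1+|\hn s|^{2}}. \tag{20}
\end{equation}
Suppose that the closed set $Z=\{\theta=y(s)\}$ is not all of $S$. Choose a Morse function $\psi$ whose critical points lie outside $Z$, and put $\varphi=e^{\beta\psi}$. For large $\beta$ one has ${\cal J}\varphi<0$ on $Z$. Then (20) is everywhere positive for small $\varepsilon$, which is impossible. Hence $\theta=y(s)$ on $S$, and
\begin{equation}
{\cal J}=-\lap+R-\bigl(h^{ij}\Ric_{ij}-\kappa\bigr)-|y'(s)|\Bigl(\sqrt{1+|\hn s|^{2}}-1\Bigr). \tag{21}
\end{equation}
The lowest eigenvalue of $\cal J$ cannot be negative, since its eigenfunction would again make (20) positive. Test $\cal J$ on the positive ground state of $-\lap+R$, and use (4) and (6). It follows that $\lambda(h)=0$ and that both subtracted terms in (21) vanish. Thus, {\it on every such barrier, $s$ is constant, $\theta=y(s)$, $h^{ij}\Ric_{ij}=\kappa$ and $h$ is Ricci-flat}. This applies to $S_{-}$. By time reversal, which replaces $y(s)$ by $-y(-s)$, the same conclusions hold on $S_{+}$.

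In particular ${\cal J}=-\lap$ and $\bar w=s+u$, where $u$ is the normal distance from $S$. The implicit function theorem gives graphs $u=u_{\varepsilon}$, with mean value $\varepsilon$ and $u_{\varepsilon}=\varepsilon+O(\varepsilon^{2})$, on each of which $\theta-y(\bar w)$ is constant. For small $\varepsilon>0$ this constant has neither sign, so it vanishes. Each graph, equipped with $\bar w$, is then a past barrier with $W\leq0$. Hence $\bar w$ is constant on it, that is, $u_{\varepsilon}\equiv\varepsilon$. Starting from $S_{-}$, the metric therefore has the asserted form for $s_{-}\leq s<s_{-}+b$, for some $b>0$.

Take the largest $b$ for which this is so, with the leaves disjoint from $S_{+}$. The condition $W\leq0$ gives $s_{-}+b\leq s_{+}$. The normal geodesics extend to length $b$, since they must reach $S_{+}$. Their volume factor $\exp\int y\,ds$ does not vanish there, so the limiting leaf is an immersed spacelike hypersurface. Its projection to $\Sigma$ along the $t$-lines is a covering map homotopic to a diffeomorphism, and hence a diffeomorphism. The leaf is thus embedded, and it is a Cauchy hypersurface [16].

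By maximality of $b$, this leaf touches $S_{+}$. At the point of contact $y(s_{+})\geq y(s_{-}+b)$, so $b=s_{+}-s_{-}$. A point of $S_{+}$ off the leaf would be at distance greater than $b$ from $S_{-}$, which is excluded by $W=0$. The leaf is therefore $S_{+}$, and the proof is complete.

The Bianchi I models show that (9) is sharp for every $n$ and $\Lambda$. On a torus or on ${\bf R}^{n}$, take
\begin{equation}
g=-ds^{2}+\sum_{i}a_{i}(s)^{2}(dx^{i})^{2},\qquad
{a_{i}'\over a_{i}}={y\over n}+\alpha_{i}\sqrt{|y'|},\qquad\sum_{i}\alpha_{i}=0, \tag{22}
\end{equation}
with constant $\alpha_{i}$. The Einstein equations hold for a fluid with pressure equal to
\begin{equation}
\rho={1\over2}\Bigl({n-1\over n}-\sum_{i}\alpha_{i}^{2}\Bigr)|y'|, \tag{23}
\end{equation}
and the dominant energy condition holds when $\rho\geq0$. Since $\theta=y(s)$, one has $W=0$. The case $\rho=\Lambda=0$ gives the Kasner metrics.

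For $n\leq3$, under the dominant energy condition, every closed slab with $W=0$ is locally of the form (22). Indeed, equality in (4) forces ${\cal T}_{ij}=\rho h_{ij}$, by (5). For unit spatial vectors $X$ and $Y$, the non-negative quantity ${\cal T}(\nu+X,\nu+Y)$ then vanishes at $Y=-X$. Its first variation in $Y$ shows that the momentum density is zero. Hence $K$ is divergence-free, with spatially constant trace. All the metrics $h_{s}$ are flat, so the linearized Ricci equation reduces to $\lap K_{ij}=0$, and $K$ is parallel. The second ADM equation becomes $\partial_{s}K^{i}{}_{j}=-yK^{i}{}_{j}-(\kappa/n)\delta^{i}_{j}$, whose solution is (22).

Assumption (6) cannot be dropped for any closed $\Sigma$ with $n\geq3$. If $\Sigma$ admits a metric with $R>0$, the conformal method gives vacuum data on it with $\theta=0$ and $K\not\equiv0$ [17]. Then ${\cal P}>0$, and the nearby slices of constant expansion have unbounded $1/\theta$ within a bounded proper time. Nor can (4) be replaced by the weak energy condition. A flat Friedmann model with pressure $\omega\rho$ has $1/\theta=(1+\omega)s/2$, which violates (9) when $\omega>1$.

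The physical content of (9) is clearest for constant $s_{\pm}$. Let $D$ be the supremum of the lengths of causal curves from $S_{-}$ to $S_{+}$. If $\theta\geq y(s_{-})$ on $S_{-}$ and $s_{-}+D\in I$, then
\begin{equation}
\sup_{S_{+}}\theta\geq y(s_{-}+D), \tag{24}
\end{equation}
since otherwise a constant $s_{+}$ slightly larger than $s_{-}+D$ would give $W<0$. For closed vacuum slices with constant expansions $\theta_{-}>\theta_{+}>0$, this combines with the classical Raychaudhuri bound to give
\begin{equation}
{1\over\theta_{+}}-{1\over\theta_{-}}\leq D\leq n\Bigl({1\over\theta_{+}}-{1\over\theta_{-}}\Bigr). \tag{25}
\end{equation}
Kasner models attain the lower end, and Milne models the upper end. In particular, if slices of constant expansion exist with $\theta\to0$, there are arbitrarily long timelike geodesics in the future of $S_{-}$. This includes the three-torus and the other aspherical graph manifolds. Their Yamabe invariant vanishes, so it supplies no lower bound on the volume.

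Consider next a closed four-dimensional universe which obeys (6) and the dominant energy condition. Suppose that it begins with a crushing singularity, so that a given slice is preceded by Cauchy hypersurfaces with $\min\theta\to\infty$. Let $\cal A$ be the age of the slice, that is, the supremum of the lengths of timelike curves ending on it, and let $H=\theta/3$. If $\cal A$ is finite, letting $s_{-}\to0$ in (24) gives
\begin{equation}
H_{\max}\geq{1\over3{\cal A}}\quad(\Lambda=0),\qquad
H_{\max}\geq\sqrt{\Lambda\over3}\,\coth\bigl(\sqrt{3\Lambda}\,{\cal A}\bigr)\quad(\Lambda>0). \tag{26}
\end{equation}
The first inequality is a converse to Hawking's bound ${\cal A}\leq1/H_{\min}$, which holds under the strong energy condition when $H_{\min}>0$. If $\Lambda<0$ and the universe also ends in a crushing singularity, we can let $s_{-}\to0$ and $s_{+}\to\pi/a$ in (9). Its total lifetime $\cal L$ then satisfies
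\begin{equation}
{\cal L}\geq{\pi\over\sqrt{3|\Lambda|}}. \tag{27}
\end{equation}
This is one third of the known upper bound $\pi\sqrt{3/|\Lambda|}$ for matter obeying the strong energy condition [18]. The models (22) attain equality in both (26) and (27).

The link between scalar curvature and the fate of the universe has a long history. Barrow and Tipler [19] showed that the topologies considered here obstruct maximal slices, and hence recollapse. Kleban and Senatore [20] obtained $H_{\max}\geq\sqrt{\Lambda/3}$ from the weak energy condition, which is the limit of (26) for infinite age. Ammann and Gl\"ockle [21] found spinorial obstructions to the passage from a big bang to a big crunch. These results do not bound the elapsed proper time. The width estimates of Chai and Wan [22] concern spatial distances within one initial data set.

Lower bounds on proper time have been obtained in special geometries. Visser [23] derived one for flat Friedmann models from the dominant energy condition. Andersson, Barbot, B\'eguin and Zeghib [24] proved that, in expanding maximal flat space-times with closed slices, the age of every point of a slice of constant expansion lies between $1/\theta$ and $n/\theta$. They also obtained analogues in non-zero constant curvature. Their proof describes these space-times as quotients of convex domains. Inequality (9) extends the lower bound, for the oldest point of the slice, to curved space-times with matter. We know of no earlier bound of this kind without a symmetry or constant-curvature assumption.

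The operator $\cal P$ thus controls the evolution of ${\rm tr}K$ before the ADM equations are solved, and it does so in open universes as well, because only the bottom of its spectrum enters (19). Some questions are left unanswered. The long geodesics supplied by (25) may differ from slice to slice, so we have not shown that a single one is future complete. The case of equality has been settled only for closed slabs. Finally, (24) carries no information when $\theta$ tends to zero at spatial infinity, as it does on asymptotically flat slices. For these a quasi-local version of (9) would be needed.

\vspace{1cm}
\begin{description}
\item[{[1]}] R. Arnowitt, S. Deser and C. W. Misner, in {\it Gravitation: an Introduction to Current Research}, edited by L. Witten (Wiley, New York, 1962).
\item[{[2]}] G. Esposito and C. Stornaiolo, ``The Role of Elliptic Operators in the Initial-Value Problem for General Relativity'' (arXiv, December 2000).
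\item[{[3]}] S. W. Hawking and G. F. R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, Cambridge, 1973).
\item[{[4]}] A. N. Bernal and M. S\'anchez, {\it Commun. Math. Phys.} {\bf 257}, 43 (2005).
\item[{[5]}] M. Gromov and H. B. Lawson, {\it Publ. Math. IH\'ES} {\bf 58}, 83 (1983).
\item[{[6]}] A. L. Besse, {\it Einstein Manifolds} (Springer, Berlin, 1987), Chapter 4.
\item[{[7]}] D. Fischer-Colbrie and R. Schoen, {\it Commun. Pure Appl. Math.} {\bf 33}, 199 (1980).
\item[{[8]}] M. Gromov, {\it Geom. Funct. Anal.} {\bf 28}, 645 (2018); ``Four Lectures on Scalar Curvature'' (arXiv:1908.10612).
\item[{[9]}] R. Bartnik, {\it Commun. Math. Phys.} {\bf 94}, 155 (1984); {\it Acta Math.} {\bf 161}, 145 (1988).
\item[{[10]}] L.-F. Tam, ``Exhaustion Functions on Complete Manifolds'', in {\it Recent Advances in Geometric Analysis} (International Press, Somerville, 2010).
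\item[{[11]}] D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 1983), Chapters 6 and 13.
\item[{[12]}] C. Gerhardt, {\it Commun. Math. Phys.} {\bf 89}, 523 (1983); {\it Math. Z.} {\bf 235}, 83 (2000), Theorem 2.2.
\item[{[13]}] C. Gerhardt, ``Curvature Flows in Semi-Riemannian Manifolds'' (arXiv:0704.0236).
\item[{[14]}] R. E. Greene and H. Wu, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 12}, 47 (1979).
\item[{[15]}] L. Andersson, M. Cai and G. J. Galloway, {\it Ann. Henri Poincar\'e} {\bf 9}, 1 (2008).
\item[{[16]}] R. Budic, J. Isenberg, L. Lindblom and P. B. Yasskin, {\it Commun. Math. Phys.} {\bf 61}, 87 (1978).
\item[{[17]}] J. Isenberg, {\it Class. Quantum Grav.} {\bf 12}, 2249 (1995). For the existence of non-zero transverse-traceless tensors, see J.-P. Bourguignon, D. G. Ebin and J. E. Marsden, {\it C. R. Acad. Sci. Paris} {\bf A 282}, 867 (1976).
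\item[{[18]}] A. D. Rendall, ``Constant Mean Curvature Foliations in Cosmological Spacetimes'' (gr-qc/9606049).
\item[{[19]}] J. D. Barrow and F. J. Tipler, {\it Mon. Not. R. Astron. Soc.} {\bf 216}, 395 (1985).
\item[{[20]}] M. Kleban and L. Senatore, ``Inhomogeneous Anisotropic Cosmology'' (arXiv:1602.03520).
\item[{[21]}] B. Ammann and J. Gl\"ockle, ``Dominant Energy Condition and Spinors on Lorentzian Manifolds'' (arXiv:2103.11032); J. Gl\"ockle, ``An Enlargeability Obstruction for Spacetimes with both Big Bang and Big Crunch'' (arXiv:2111.02656).
\item[{[22]}] X. Chai and X. Wan, ``Band Width Estimates of CMC Initial Data Sets'' (arXiv:2206.02624).
\item[{[23]}] M. Visser, ``General Relativistic Energy Conditions: The Hubble Expansion in the Epoch of Galaxy Formation'' (gr-qc/9705070).
\item[{[24]}] L. Andersson, T. Barbot, F. B\'eguin and A. Zeghib, ``Cosmological Time versus CMC Time'', I and II (math/0604486, math/0701452).
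\end{description}
\end{document}
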